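# Josephson Oscillation and Self-Trapping in a Quasi-one-dimensional Quantum Liquid without the Two-Mode Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quantum liquid in a double well directly from the extended Gross-Pitaevskii equation, with mean-field, beyond-mean-field and three-body interactions. For a harmonic trap split by a point barrier, we show that the energy at fixed population imbalance is strictly convex in a mass coordinate. This yields an exact one-variable energy landscape at every particle number and barrier strength. From it we obtain a sharp energy criterion for permanent self-trapping and a proof that the stability of the symmetric state is re-entrant. We also prove that at most one Bogoliubov mode of a nodeless state lies below √3 times the trap frequency, and we bound the Josephson frequency from both sides. A further self-trapping criterion covers barriers of arbitrary shape and tilt.

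## I. Introduction

Coherent tunnelling between two condensates is a basic example of macroscopic quantum behaviour. A Bose-Einstein condensate in a double well shows Josephson oscillation (JO) and self-trapping (ST) [1–3], and both are usually described by projecting onto two fixed modes.

In a quantum liquid the mean-field (MF) and beyond-mean-field (BMF) interactions compete [4]. Their effect on a one-dimensional (1D) junction was studied in Refs. [5,6]. Singh, Ibrar, Rashid and Khan [7] extended the two-mode analysis to the quasi-one-dimensional (Q1D) liquid with a three-body (3B) term. They obtained an ST threshold and a Josephson frequency, and reported a roton-like mode.

The two-mode frequency is known to become inaccurate at strong interaction [8], and the rigorous justifications of the two-mode dynamics that we know are perturbative [9,10]. For competing nonlinearities, the most recent is that of Curran *et al.* [11], which holds for small norm and finite times. The return of symmetry at large norm was found there in the reduced model and numerically, as earlier in Ref. [12]. Symmetry breaking beyond small norm has been analysed for a pure power [13] and for the cubic equation in a split box [14].

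Here we work with the full equation and obtain:

1. an exact energy landscape for the imbalance, with no small parameter;
2. an ST criterion valid for all times, and a proof of re-entrant stability;
3. an explicit ST criterion for finite and tilted barriers;
4. a universal gap above the Josephson mode, with two-sided bounds on its frequency.

Our tool is the cumulative mass as a coordinate. This variable was used by Benguria and Loss [15] and appears in Lagrangian treatments of the Fisher information [16]. The familiar convexity in ρ(x) [17] fails for attractive interactions. Convexity in the mass coordinate survives them.

Section II sets up the model and constructs the landscape. Sections III and IV treat symmetric and asymmetric wells, Sec. V the Bogoliubov modes, and Sec. VI concludes.

## II. Theoretical Model

In trap units, with $\rho=|\psi|^2$,

$$
i\partial_t\psi=\Big[-\tfrac12\partial_x^2+V+f(\rho)\Big]\psi,\qquad f=g_2\rho^{1/2}+g_3\rho+g_4\rho^{3/2}+g_5\rho^2 . \tag{1}
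$$

We assume $g_2\le0$ and $g_4,g_5\ge0$, while $g_3$ is arbitrary. This includes both the Q1D model ($g_2=0$) and the 1D model ($g_4=0$) of Ref. [7]. The interaction energy per particle, defined by $f=(\rho e)'$, is convex:

$$
e=\tfrac23g_2\rho^{1/2}+\tfrac12g_3\rho+\tfrac25g_4\rho^{3/2}+\tfrac13g_5\rho^2,\qquad e''\ge0 .
$$

Except in Sec. IV we take $V=x^2/2+\kappa\delta(x)$ with $\kappa\ge0$. This is the thin limit of the barrier $V_0e^{-2x^2/\sigma^2}$ at fixed area $\kappa$. The energy is

$$
E[\psi]=\int\Big[\tfrac12|\psi'|^2+\tfrac12x^2\rho+\rho e(\rho)\Big]dx+\kappa\rho(0)
$$

on $\Sigma=\{\psi\in H^1:x\psi\in L^2\}$. The nonlinearity is locally Lipschitz on $\Sigma$ and its attractive part is mass-subcritical. Solutions are therefore global, continuous in $\Sigma$, and conserve $E$ and $N=\int\rho$ [18].

We write $N_{L,R}=N(1\pm z)/2$ for the masses in $x<0$ and $x>0$, so that $z$ is the imbalance.

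### A. Mass coordinate

For a positive $\phi\in\Sigma$ with $\rho=\phi^2$, let $m(x)=\int_{-\infty}^x\rho$. Let $X(m)$ be its inverse and put $R(m)=\rho(X(m))$. Then $R\in H^1_0(0,N)$ and

$$
E=\int_0^N\Big[\tfrac18R'^2+e(R)+\tfrac12X^2\Big]dm+\kappa R(N_L),\qquad X(m)=\int_{N_L}^m\frac{ds}{R}. \tag{2}
$$

The MF term is now linear in $R$, so its sign does not affect convexity.

Call a positive $\phi\in\Sigma$ a *pinned state* if, for some constants $\mu_L,\mu_R$,

$$
-\tfrac12\phi''+\big(\tfrac12x^2+f\big)\phi=\mu_{L,R}\,\phi\quad(x\lessgtr0),\qquad \phi'(0^+)-\phi'(0^-)=2\kappa\phi(0). \tag{3}
$$

On each half-line define the stress

$$
\Pi=\tfrac12\phi'^2+\big(\mu_{L,R}-\tfrac12x^2-e\big)\rho . \tag{4}
$$

It is integrable, and Eq. (3) gives $d\Pi/dx=-x\rho$. Hence $\Pi(x)=\int_x^\infty y\rho\,dy>0$ for $x>0$, and $\Pi(x)=\int_{-\infty}^x|y|\rho\,dy>0$ for $x<0$. Since $R'=2\phi'/\phi$, Eq. (3) becomes

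$$
\tfrac14R''=e'(R)-\frac{\Pi}{R^2},\qquad R'(N_L^+)-R'(N_L^-)=4\kappa . \tag{5}
$$

Let $\tilde\phi\in\Sigma$ be any positive function with the same $N_L$ and $N_R$. Put $\delta R=\tilde R-R$ and $\delta X=\tilde X-X$. Tonelli's theorem on each side gives

$$
\int X\,\delta X\,dm=\int\Pi\,\big(\tilde R^{-1}-R^{-1}\big)\,dm .
$$

Now multiply Eq. (5) by $\delta R$ and integrate by parts. The end terms $R'\delta R$ vanish along suitable sequences. Indeed, near $m=0$ we have $|\delta R|\le C\sqrt m$, while $R'\in L^2$ forces $\liminf\sqrt m\,|R'|=0$. The other end is the same.

Subtracting the resulting relation from $E[\tilde\phi]-E[\phi]$ gives the exact identity

$$
E[\tilde\phi]-E[\phi]=\int_0^N\Big[\frac{\delta R'^2}{8}+\frac{\delta X^2}{2}+\frac{\Pi\,\delta R^2}{R^2\tilde R}+e(\tilde R)-e(R)-e'(R)\delta R\Big]dm . \tag{6}
$$

The first three terms are nonnegative, and by convexity so is the sum of the last three. Thus a pinned state has lower energy than every other positive function with the same $N_L$ and $N_R$.

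### B. Study of imbalance

**Existence and uniqueness.** Fix $|z|<1$. The space $\Sigma$ embeds compactly in $L^2\cap L^\infty$, so $E$ has a nonnegative minimizer at given $N_L,N_R$. It solves Eq. (3). At a zero, including $x=0$, it would also have zero slope and hence vanish identically. It is therefore positive, and by Eq. (6) it is the only pinned state. We denote it by $\phi_z$ and set $W(z)=E[\phi_z]$.

For a general complex $\psi$ of imbalance $z$, apply Eq. (6) to the density $(|\psi|^2+\tau\phi_z^2)/(1+\tau)$ and let $\tau\to0$. Using $\big||\psi|'\big|\le|\psi'|$, convexity of $\int\rho'^2/\rho\,dx$ and Fatou's lemma, we get

$$
E[\psi]\ge W(z)+\tfrac12d^2\big(|\psi|^2,\phi_z^2\big). \tag{7}
$$

Here $d^2=\int\delta X^2dm$ is the squared Wasserstein distance between the two densities.

**Second variation.** For real $u$ let

$$
Q(u)=\langle u,L_+u\rangle,\qquad L_+=L_-+2\rho f',\qquad L_-=-\tfrac12\partial_x^2+V+f-\mu_{L,R}.
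$$

Call $u$ *pinned* if $\int_{x<0}\phi u=\int_{x>0}\phi u=0$. For such $u$ with compact support, define

$$
w(x)=-\int_{-\infty}^x2\phi u,\qquad \xi=w/\rho,\qquad\text{so that }\xi(0)=0 .
$$

The density $\rho+2\tau\phi u$ has the same $N_L$ and $N_R$, and its energy is $E[\phi]+\tau^2Q(u)+o(\tau^2)$. To first order, $\delta X=\tau\xi$ and $\delta R=-\tau\rho\xi'$. Dividing Eq. (6) by $\tau^2$ and using Fatou's lemma gives

$$
Q(u)\ge\tfrac12\int\big[\rho\xi^2+(2\Pi+\rho^3e'')\,\xi'^2\big]dx . \tag{8}
$$

For $x>0$ we have $\xi(x)^2\le x\int_0^x\xi'^2$, and likewise for $x<0$. Multiplying by $\rho$ and integrating gives $\int\rho\xi^2\le\int\Pi\xi'^2$. By density and Fatou's lemma,

$$
Q(u)\ge\frac32\int\frac{w^2}{\rho}\,dx\qquad\text{for every pinned }u\in\Sigma . \tag{9}
$$

**Smoothness.** The form $Q$ is a compact perturbation of a coercive form, so Eq. (9) makes it coercive on pinned functions. Uniqueness and compactness make $\phi_z$ continuous in $(N_L,N_R,\kappa)$. The implicit function theorem then makes $\phi_z$ and $\mu_{L,R}$ of class $C^1$, and $W'=\frac N2(\mu_L-\mu_R)$.

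Let $\chi=\partial_z\phi_z$. It satisfies $L_+\chi=(\partial_z\mu_{L,R})\phi$ and $\int_{x\lessgtr0}\phi\chi=\pm N/4$, so it is $Q$-orthogonal to all pinned functions. Every $u\perp\phi$ can be written as $u=s\chi+p$, where $p$ is pinned and $s$ is the change of imbalance. Then

$$
Q(u)=\tfrac12W''s^2+Q(p). \tag{10}
$$

> **Result 1.** For all $N>0$, $\kappa\ge0$ and $|z|<1$ there is exactly one pinned state $\phi_z$. Its energy $W(z)$ is $C^2$ and obeys Eq. (7). Up to a constant phase, the nodeless stationary states of Eq. (1) are exactly the $\phi_z$ with $W'(z)=0$.

## III. Result Analysis for Symmetric Double Well Potential

### A. Self-trapping

Define $W(\pm1)$ as the least energy with one side empty. The imbalance $z(t)$ is continuous, and Eq. (7) gives $W(z(t))\le E$ at all times.

Conversely, take $|z|<1$ and $E>W(z)$. Choose $\lambda\neq0$ so that $\phi_ze^{i\lambda\tanh x}$ has energy $E$. This state lies in the domain of the linear Hamiltonian and has $\dot z(0)=-2\lambda\phi_z(0)^2/N\ne0$.

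> **Result 2.** For all times, a solution of energy $E$ stays in the connected component of $\{z:W(z)\le E\}$ in which it starts, and
> $$d^2\big(\rho(t),\phi_{z(t)}^2\big)\le2\big[E-W(z(t))\big].$$
> In particular, every solution with $E<W(0)$ is permanently self-trapped. The criterion is sharp: every $|z|<1$ with $W(z)<E$ is crossed by some solution of energy $E$.

Thus in-phase data $\phi_{z_0}$ are trapped forever whenever $W(z_0)<W(0)$.

We next consider the π-phase data emphasized in Ref. [7]. The argument of Sec. II applies to a half-line with a hard wall at $0$, where $R$ now vanishes at both ends. It gives a unique profile of each mass $M$, with $C^2$ energy $\varepsilon_D(M)$. Joining two such profiles with opposite signs gives a state of energy

$$
W_\infty(z_0)=\varepsilon_D(N_L)+\varepsilon_D(N_R).
$$

By Result 2, this state is permanently trapped if $W_\infty(z_0)<W(0)$.

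As $\kappa\to\infty$, compactness and uniqueness show that $\phi_0$ converges in $\Sigma$ to the hard-wall profile on each side. Write $\rho_0=\phi_0(0)^2$. At $x=0^+$, Eq. (4) reads

$$
\int_0^\infty x\rho\,dx=\big[\tfrac12\kappa^2+\mu-e(\rho_0)\big]\rho_0 .
$$

Let $\Pi_D$ be the limit of the left side. Since $\partial_\kappa W(0)=\rho_0$, integration in $\kappa$ gives $W_\infty(0)-W(0)=(2\Pi_D+o(1))/\kappa$.

If $\varepsilon_D''(N/2)<0$, permanent ST therefore holds for all small $|z_0|>z_c$, where

$$
z_c^2=\frac{8\Pi_D+o(1)}{\kappa N^2\,|\varepsilon_D''(N/2)|}. \tag{11}
$$

This has the form of the two-mode threshold $z_c^2\simeq4/|\Lambda|$, with $\Lambda=\bar g_3N/2J_0$, under the replacements $J_0\to\Pi_D/\kappa N$ and $\bar g_3\to\varepsilon_D''$. Using the true compressibility in place of a fixed-mode integral follows Ref. [19].

### B. Interaction competition

The curvature $W''(0)$ can be expressed through the symmetric state alone. The function $\partial_\kappa\phi_0$ is pinned and nonzero. Differentiating Eq. (3) in $\kappa$ gives $\partial_\kappa\rho_0=-2Q(\partial_\kappa\phi_0)<0$, so we may vary $N$ while adjusting $\kappa$ to keep $\rho_0$ fixed.

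The resulting variation $\delta\phi$, normalized by $\delta N=N$, is even and vanishes at $0$. Hence $-\operatorname{sgn}(x)\,\delta\phi$ solves the linear problem that determines $\chi$, with $\partial_z\mu_{L,R}=\pm\delta\mu$. Using $\partial_\kappa\mu=\partial_N\rho_0$, we find

$$
W''(0)=N^2\Big(\frac{\partial\mu}{\partial N}\Big)_{\rho_0}=N^2\Big[\partial_N\mu+\frac{(\partial_N\rho_0)^2}{|\partial_\kappa\rho_0|}\Big]. \tag{12}
$$

Section V shows that the sign of this quantity decides stability.

Now suppose that the interactions compete, meaning that $f'<0$ at low density and $e\to+\infty$ at high density. Then $e''>0$. We examine three ranges of $N$.

*Small $N$ at fixed $\kappa$.* As $N\to0$, $L_+$ tends to the linear Hamiltonian minus its ground-state energy. This operator is positive on odd functions, so $W''(0)>0$.

*Intermediate $N$.* Fix $N_1$ so small that $f'<0$ throughout the hard-wall profile. Take the odd function $u=\operatorname{sgn}(x)[\phi_0-\phi_0(0)e^{-x^2}]$. As $\kappa\to\infty$, $Q(u)\to2\int\rho^2f'<0$. By Eq. (10), $W''(0)<0$ at $N=N_1$ for large $\kappa$.

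*Large $N$.* Define

$$
P=\rho^2e',\qquad K=\rho^2f'=2P+\rho^3e'',\qquad D=2\Pi+\rho^3e''.
$$

The even function $-\operatorname{sgn}(x)\chi$ has the same value of $Q$ as $\chi$, and it equals $\phi/2+p$ with $p$ pinned. We have $L_+\phi=2\rho f'\phi$ and $dP/d\rho=\rho f'$. For compactly supported $p$, Eq. (8) then gives

$$
2Q(\phi/2+p)\ge\int\big[K-2(K-P)\xi'+D\xi'^2\big]dx .
$$

Minimizing pointwise over $\xi'$, and then using density in $p$, we obtain

$$
W''(0)\ge\int\Phi\,dx,\qquad\Phi=\frac{2\Pi K-P^2}{D}. \tag{13}
$$

We claim that $\Pi\ge P$. On $(N/2,N)$ put $Z=R''/4=(P-\Pi)/R^2$ and $A=e''+2\Pi/R^3$. Since $d\Pi/dm=-X$,

$$
Z'=AR'+\frac{X}{R^2},\qquad (R^4Z')'=R^4\Big[4AZ+\Big(e'''+\frac{4e''}{R}+\frac{2\Pi}{R^4}\Big)R'^2\Big]+R .
$$

Each power in $e$ satisfies $e'''+4e''/R\ge0$, so $R^4Z'$ increases wherever $Z>0$. Also $Z'\ge0$ at the barrier.

Suppose $Z(m_1)>0$. If $Z'(m_1)<0$, this sign would persist back to the barrier, which is impossible. So $Z'(m_1)\ge0$ and $Z>0$ on all of $(m_1,N)$. Then $y=\phi'/\phi$ is eventually increasing and negative, hence bounded. This contradicts $dy/dx=x^2+2(f-\mu)-y^2\to\infty$, and the claim follows.

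Choose $\rho_1$ such that $e'\ge c>0$ and $\rho e''\le2e'$ for $\rho\ge\rho_1$.

- For $\rho\ge\rho_1$ we have $2\Pi K-P^2\ge3\Pi P$ and $D\le4\Pi$, so $\Phi\ge3c\rho^2/4$.
- For $\rho\le\rho_1$ we have $\Phi\ge-|K|-P^2/(\rho^3e'')\ge-C\rho$.

Hence $W''(0)\ge c_1\int\rho^2-C_1N$, with constants depending only on the couplings.

A trial state of width $\sqrt N$ that vanishes at $0$ shows $W(0)\le CN^2$ for large $N$, uniformly in $\kappa$. Since $e$ is bounded below, half the mass then lies in $|x|\le C'\sqrt N$. Thus $\int\rho^2\ge c'N^{3/2}$, and $W''(0)>0$ for large $N$.

> **Result 3.** The curvature at the symmetric state is given exactly by Eq. (12). For competing interactions there is an $N_2$, independent of $\kappa$, such that $W''(0)>0$ for all $N\ge N_2$. For large $\kappa$, the symmetric state is linearly stable at small $N$, unstable at intermediate $N$, and stable again for $N\ge N_2$.

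## IV. Asymmetric Double Well Potential

An energy offset between the wells is included exactly. The step $-\frac12\Delta E\operatorname{sgn}x$ leaves every $\phi_z$ unchanged and replaces $W$ by $W+N\Delta E\,z/2$. Result 1 and the component criterion of Result 2 hold for this tilted landscape. In particular, $\phi_{z_0}$ is a stationary state for the offset $\Delta E=-2W'(z_0)/N$.

We now allow any potential $V\ge0$ for which Eq. (1) is well posed. This includes the potential of Ref. [7], with any width and tilt, measured from its minimum. Assume that the liquid is self-bound, that is, $g_2<0$ or $g_3<0$.

In free space $\Pi=0$, so a droplet obeys $R''=4e'(R)$ and $R'^2=8[e(R)-\mu]$. For $\inf e<\mu<0$ its slopes at the two ends are $\pm2k$, where $k=\sqrt{-2\mu}$.

The droplet mass $M(\mu)$ is continuous, and it runs from $0$ to $\infty$ as $\mu$ decreases. Convexity allows only one droplet $R_M$ of each mass, so $k(M)$ is increasing. The droplet energy $\varepsilon_0(M)$ satisfies $\varepsilon_0'=-k^2/2$ and is strictly concave.

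Let $R\ge0$ on $(0,M)$ with $R(0)=0$. Convexity about $R_M$ and one integration by parts give

$$
\int_0^M\Big[\tfrac18R'^2+e(R)\Big]dm\ge\varepsilon_0(M)-\tfrac12k(M)R(M).
$$

Cut a positive density at a point $y$ and apply this inequality to both pieces. Let $E_0$ be the energy without $V$, put $k=k(N)$, and define $G(z)=\varepsilon_0(N_L)+\varepsilon_0(N_R)$. Then

$$
E_0+k\rho(y)\ \ge\ \varepsilon_0(m(y))+\varepsilon_0(N-m(y))\ \ge\ G(z)-\frac{k^2}{2}\Big|\int_0^y\rho\Big| .
$$

Averaging over $y\in[-a,a]$ yields

$$
E_0+\Big(\frac{k}{2a}+\frac{k^2}{4}\Big)\int_{-a}^a\rho\ \ge\ G(z).
$$

This extends to all $\psi$ by approximation, as in Eq. (7).

> **Result 4.** Suppose $V\ge0$ everywhere and $V\ge k/2a+k^2/4$ on some interval $[-a,a]$. Then $E[\psi]\ge G(z)$ for every $\psi$. A solution with $E<2\varepsilon_0(N/2)$ obeys $|z(t)|\ge z_*>0$ for all times, where $G(z_*)=E$.

The bound cannot be improved over this class of potentials, since two droplets in wide flat wells approach the energy $G(z)$.

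In the Q1D model, $R''\ge2g_3$ implies $k(M)\le|g_3|M/2$ and $\varepsilon_0(M)\ge-g_3^2M^3/24$. Result 4 then gives the closed form

$$
z(t)^2\ge\frac13\Big(\frac{-96E}{g_3^2N^3}-1\Big). \tag{14}
$$

**Example.** Take the couplings of Ref. [7]: $g_3=-0.6$, $g_4=0.01$, $g_5=0.009$ and $N=11.5$. Choose

$$
V=x^2/2+15e^{-2x^2}-V_{\min},\qquad V_{\min}=(1+\ln60)/4 .
$$

For $a=1/2$ the barrier exceeds $7.9$, while Result 4 requires at most $6.5$. A real Gaussian packet centred at $x=-1.6$, with density variance $0.09$, has

$$
E/N\simeq1.389+1.325+0.298-1.274-3.244+0.151+0.405 .
$$

These terms are the kinetic, trap, barrier, $-V_{\min}$, MF, BMF and 3B contributions, each evaluated in closed form. Hence $E<-10.9$, and Eq. (14) gives $z(t)>0.55$ forever.

## V. Bogoliubov Method

We return to the point barrier, with any offset. Linearizing $\psi=e^{-i\mu t}(\phi+u+iv)$ about a nodeless stationary state gives $u_t=L_-v$ and $v_t=-L_+u$. The operator $L_-$ is nonnegative, and its kernel is spanned by $\phi$.

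Apart from the phase and number modes, the squared frequencies $\omega_1^2\le\omega_2^2\le\dots$ are the min-max values of $Q/T$ on $\phi^\perp$, where

$$
T(u)=\langle u,L_-^{-1}u\rangle=\frac12\int\frac{w^2}{\rho}\,dx .
$$

The last equality holds because $L_-v=u$ integrates to $\rho\,(v/\phi)'=w$.

**Gap.** Equation (9) says that $Q\ge3T$ on a subspace of codimension one in $\phi^\perp$. Hence $\omega_2^2\ge3$. By Eq. (10), $\omega_1^2$ has the sign of $W''$.

**Frequency.** Suppose $W''>0$. Write $\omega_J=\omega_1$ and define the inertia

$$
I=2T(\chi)=\int\frac{(\partial_zm)^2}{\rho}\,dx .
$$

The trial function $\chi$ gives $\omega_J^2\le W''/I$. For the opposite bound we use the argument behind Dunkerley's estimate in vibration theory. For $u=s\chi+p$,

$$
\sqrt{T(u)}\le|s|\sqrt{I/2}+\sqrt{Q(p)/3}\le\big(I/W''+1/3\big)^{1/2}\sqrt{Q(u)} .
$$

**Response.** Start from $\phi_{z+\delta z}$, which amounts to removing a small offset. In linear order,

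$$
\frac{\delta z(t)}{\delta z(0)}=\sum_jc_j\cos\omega_jt,\qquad c_j=\frac{Q(\chi,u_j)^2}{Q(\chi)},\qquad\sum_jc_j=1,
$$

where the modes $u_j$ are $Q$-orthonormal. Writing $u_1=s\chi+p$ gives $1-c_1=Q(p)$. Moreover,

$$
Q(p)=Q(u_1,p)=\omega_J^2\,T(u_1,p)\le\omega_J\sqrt{Q(p)/3}.
$$

Therefore $c_1\ge1-\omega_J^2/3$.

**Symmetric state.** Let $\kappa>0$ and let $x_1>0$ be a point where $\phi_0$ is largest. Take $u=-\phi_0'$ for $|x|>x_1$ and $u=0$ otherwise. Since $L_+\phi_0'=-x\phi_0$ away from the barrier,

$$
\omega_1^2\le\frac{Q(u)}{T(u)}=\frac{x_1\rho(x_1)+\int_{x_1}^\infty\rho\,dx}{\rho(x_1)^2\int_0^{x_1}\rho^{-1}dx+\int_{x_1}^\infty\rho\,dx}<1 .
$$

> **Result 5.** Every nodeless stationary state has $\omega_2^2\ge3$. It has exactly one growing mode if $W''<0$, and none if $W''>0$. In the stable case,
> $$\frac{I}{W''}\le\frac1{\omega_J^2}\le\frac{I}{W''}+\frac13, \tag{15}$$
> and the linear response obeys, at all times,
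> $$\Big|\frac{\delta z(t)}{\delta z(0)}-\cos\omega_Jt\Big|\le\frac23\,\omega_J^2. \tag{16}$$
> For the symmetric state with $\kappa>0$, $\omega_1^2<1$.

The constants do not depend on $N$, $\kappa$ or the couplings. A stable symmetric junction therefore has exactly one mode below the trap frequency, and this mode carries more than two thirds of the imbalance response.

The value $\sqrt3$ is optimal. It is approached by the breathing mode of a repulsive Thomas-Fermi gas at $\kappa=0$ [20].

Finally, we comment on the roton-like mode of Ref. [7]. The dispersion obtained there factorizes as

$$
\omega^2=\big(q^2/2+f-\mu\big)\big(q^2/2+f-\mu+2\rho f'\big).
$$

A uniform background solves Eq. (1) only if $\mu=f(\rho)$. In that case $\omega^2=\frac{q^2}2\big(\frac{q^2}2+2\rho f'\big)$, which is gapless and, when stable, monotone.

If instead $\mu=1.7$ is imposed at low density, then $\omega\simeq|q^2/2-\mu|$. This vanishes at $q=\sqrt{3.4}\simeq1.84$, which is the reported position of the kink. The kink thus comes from the choice of $\mu$ and does not indicate a roton.

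## VI. Conclusion

In the mass coordinate, the energy of a 1D or Q1D quantum liquid in a split harmonic trap is strictly convex at fixed imbalance. The single function $W(z)$ then determines all nodeless stationary states, their linear stability, and the energy thresholds for permanent self-trapping. The Josephson mode obeys Eqs. (15) and (16) at every interaction strength. Competing interactions restore the stability of the symmetric state at large particle number, whatever the barrier strength.

The results have the following limits:

- Results 1–3 and 5 concern a point barrier. Result 4 covers finite barriers.
- Result 2 is sharp over all states of a given energy, but it does not address running-phase trapping above the landscape.
- Equation (11) is a sufficient condition. We have not proved that π-phase data below $z_c$ oscillate.
- Equation (16) is a statement about linear response.
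- We have not counted the critical points of $W$.
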